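\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\HH{{\mathbf H}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Upper bounds for roots of $b$-functions, via logarithmic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending results of Kashiwara and Lichtin, Dirks and Musta\c{t}\u{a} \cite{DM} bounded the roots of the $b$-function of $g\partial_t^mf^s$ in terms of a log resolution of $f$. We give a short proof of their theorem, based on a residue computation in a logarithmic de Rham complex and on the finiteness of coherent cohomology. It uses no characteristic varieties, holonomicity, duality, or $V$-filtrations, and it does not assume that $b$-functions exist.
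\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible complex variety of dimension $n$, with sheaf of differential operators $\cD_X$, and let $f\in\cO_X(X)$ be nonzero. The polynomials $b(s)$ such that
$$b(s)f^s\in\cD_X[s]\cdot f^{s+1}$$
form an ideal of $\C[s]$, whose monic generator $b_f(s)$ is the \emph{Bernstein-Sato polynomial} of $f$ (see \cite{Bernstein}).

The roots of $b_f(s)$ are controlled by resolution of singularities. Let $D$ be the divisor of $f$ and $U$ the complement of its support. We fix a \emph{strong log resolution} of $(X,D)$: a projective morphism $\pi\colon Y\to X$ from a smooth variety, which is an isomorphism over $U$, and for which $\pi^*D$ has simple normal crossing support $E=E_1+\ldots+E_r$. We write
$$\pi^*D=\sum_{i=1}^ra_iE_i\quad\text{and}\quad K_{Y/X}=\sum_{i=1}^rk_iE_i,$$
where $K_{Y/X}$ is the divisor of the Jacobian of $\pi$. Kashiwara \cite{Kashiwara} used such a resolution to prove that the roots of $b_f(s)$ are negative and rational. Lichtin \cite[Theorem~5]{Lichtin} then showed that they are among the numbers $-\frac{k_i+1+\ell}{a_i}$, with $\ell\in\Z_{\geq 0}$.

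Dirks and Musta\c{t}\u{a} extended this to other sections of
$$\widetilde{B}_f=\cO_X[1/f,s]f^s.$$
Besides $\cD_X[s]$, two more operators act on this sheaf: the automorphism $t$, given by $h(s)f^s\mapsto h(s+1)f^{s+1}$, and $\partial_t=-st^{-1}$. The \emph{$b$-function} $b_u(s)$ of a section $u$ is the monic generator of the ideal of those $b(s)$ for which
$$b(s)u\in\cD_X\langle s,t\rangle\cdot tu.$$
Taking $u=f^s$ gives back $b_f(s)$. We fix a second nonzero function $g\in\cO_X(X)$ and put $b_i={\rm ord}_{E_i}(g)$. The purpose of this note is to give a short proof of the following result, \cite[Theorem~1.2]{DM}.

\begin{thm}[Dirks--Musta\c{t}\u{a}]\label{main}
Let $m\in\Z_{\geq 0}$ and let $\lambda$ be a root of $b_u(s)$, where $u=g\partial_t^mf^s$.
\begin{enumerate}
\item[i)] We have $\lambda\leq-\min\left\{1,-m+\min_i\frac{k_i+1+b_i}{a_i}\right\}$.
\item[ii)] For $m=0$, we have $\lambda\leq-\min_i\frac{k_i+1+b_i}{a_i}$.
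\item[iii)] For $g=1$, either $\lambda\in\Z_{<0}$ or $\lambda=m-\frac{k_i+1+\ell}{a_i}$ for some $i$ and some $\ell\in\Z_{\geq 0}$. When $D$ is reduced and its strict transform $\widetilde{D}$ on $Y$ is smooth, one can take $E_i$ exceptional in the second alternative.
\end{enumerate}
\end{thm}

We deduce all three assertions from one functional equation. For $N\in\Z_{\geq 0}$, let
$$\Phi_N(s)=\prod_{i=1}^r\prod_{\ell=0}^{Na_i-1}(a_is+k_i+1+b_i+\ell).$$

\begin{thm}\label{equation}
There is an integer $N_0\geq 0$ such that
$$\Phi_N(s)gf^s\in\cD_X[s]\cdot gf^{s+N-N_0}\quad\text{for all}\quad N\geq 0.$$
This remains true if several pairwise disjoint $E_i$ with the same $(a_i,k_i,b_i)$ are replaced by their union, which is then counted once in $\Phi_N$.
\end{thm}

To prove this, we use logarithmic forms on $Y$ that vanish to order $c_i$ along $E_i$ to define a $\cD_X[s]$-submodule $L_c\subseteq\widetilde{B}_f$ for every $c\in\Z^r$. For $c_i=k_i+1+b_i$, it contains $gf^s$. A residue computation shows that multiplying by $a_is+c_i$ raises $c_i$ by one, so that $\Phi_N(s)$ takes $L_c$ into $t^NL_c$. Since $\pi$ is projective, $L_c$ is finitely generated, hence it lies in some $\cD_X[s]\cdot gf^{s-N_0}$, and the theorem follows.

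In \cite{DM}, Theorem~\ref{main} is used to recover the description of multiplier ideals by Budur and Saito \cite{BS}, and a bound of Musta\c{t}\u{a} and Popa \cite[Corollary~D]{MP} for the \emph{minimal exponent} $\widetilde{\alpha}(f)$. The latter invariant is the smallest root of $b_f(-s)/(1-s)$, or $\infty$ if there is none. The bound can also be read directly from Theorem~\ref{equation}.

\begin{cor}[Musta\c{t}\u{a}--Popa]\label{minexp}
If $D$ is nonzero and reduced and $\widetilde{D}$ is smooth, then
$$\widetilde{\alpha}(f)\geq\min\left\{\tfrac{k_i+1}{a_i}\mid E_i\ \text{exceptional}\right\}.$$
\end{cor}

Let us compare the argument with earlier ones. The proof in \cite{DM} follows Kashiwara and Lichtin. It pushes forward a $\cD_Y$-module and shows that a quotient of the direct image is holonomic, using Kashiwara's theorems on the characteristic varieties of $\cD[s]f^s$ and of direct images; it also relies on Sabbah's description of the $V$-filtration. Two other approaches have appeared recently. An argument of Wu for Lichtin's theorem, adapted to several functions by Guo and Xiang \cite[Section~3]{GX}, uses minimal extensions of relative holonomic $\cD$-modules and the compatibility of duality with proper direct image. The work closest to ours is that of Lee \cite{Lee}, who treats the more general setting of ideals and orbifold resolutions. The idea of replacing holonomicity by finite generation is already present there, and \cite[Theorem~1.3]{Lee} gives, for arbitrary $g$, functional equations with the same kind of linear factors as $\Phi_N$. To this end, Lee develops good filtrations, transfer bimodules, and a coherence theorem for direct images over sheaves of rings attached to the $V$-filtration. Our contribution is thus the proof rather than the bounds. We work with one explicit family of complexes, for which finite generation is immediate from Serre's finiteness theorem, and we need no $\cD$-modules or $b$-functions on $Y$.

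The ingredients are classical. Pulling back a volume form to bring in the $k_i$ is Lichtin's idea, and allowing a large power of $t$ is Kashiwara's. The homotopy in Lemma~\ref{residue} is the standard one for logarithmic connections, going back to Deligne \cite[II.3]{Deligne}; see also Esnault and Viehweg \cite[\S 2]{EV}. Complexes similar to ours are used by Chen and Musta\c{t}\u{a} \cite{CM} to resolve the nearby cycles on $Y$.

Section~2 contains two elementary lemmas about $\widetilde{B}_f$. We prove Theorems~\ref{equation} and \ref{main} in Section~3, and Corollary~\ref{minexp} in Section~4.

\section{The $\cD$-module $\widetilde{B}_f$}

A vector field $\xi$ on $X$ acts on $\widetilde{B}_f$ by
\begin{equation}\label{action}
\xi\cdot hf^s=\left(\xi(h)+sh\frac{\xi(f)}{f}\right)f^s.
\end{equation}
The automorphism $t$ satisfies $tP(s)=P(s+1)t$ for every $P\in\cD_X[s]$. Therefore $[\partial_t,t]=1$ and
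\begin{equation}\label{shift}
t^j\big(\cD_X[s]\cdot gf^{s+k}\big)=\cD_X[s]\cdot gf^{s+k+j}\quad\text{for all}\quad j,k\in\Z.
\end{equation}
Since $f$ is regular, the modules $\cD_X[s]\cdot gf^{s+k}$ grow as $k$ decreases.

By the \emph{affine setting} we mean that $X$ is affine and carries regular functions $x_1,\ldots,x_n$ whose differentials trivialize $\Omega_X^1$. We then write $\partial_1,\ldots,\partial_n$ for the dual vector fields and put
$$A=\cO_X(X),\quad R=\cD_X(X)[s],\quad dx=dx_1\wedge\ldots\wedge dx_n.$$
We also identify $\widetilde{B}_f$ with its module of global sections $A_f[s]f^s$. The ring $R$ is a free right $A$-module on the monomials in $s,\partial_1,\ldots,\partial_n$. It is left Noetherian, since its associated graded ring for the order filtration is a polynomial ring over $A$.

\begin{lem}\label{exhaust}
In the affine setting, every finitely generated $R$-submodule of $\widetilde{B}_f$ is contained in $R\cdot gf^{s-N_0}$ for some $N_0\geq 0$.
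\end{lem}

\begin{proof}
It suffices to show that the increasing union $M=\bigcup_{k\geq 0}R\cdot gf^{s-k}$ equals $\widetilde{B}_f$. Let $I=\{h\in A_f\mid hf^s\in M\}$. By (\ref{shift}), $M$ is preserved by $t^{-1}$, which sends $hf^s$ to $(h/f)f^s$. Hence $I$ is an ideal of $A_f$, and (\ref{action}) then shows that it is preserved by each $\partial_j$. Thus $I$ contains $g$ and its partial derivatives of all orders. These have no common zero, because $g\neq 0$. We conclude that $I=A_f$, so $M=\widetilde{B}_f$.
\end{proof}

The second lemma passes from $gf^s$ to $g\partial_t^mf^s$. We write $[s]_m=s(s-1)\cdots(s-m+1)$, with $[s]_0=1$.

\begin{lem}\label{derivative}
Let $u=g\partial_t^mf^s$ and let $\Phi,b\in\C[s]$. If $\Phi(s)gf^s\in\cD_X[s]\cdot gf^{s+m+1}$ and $\Phi(s-m)$ divides $[s]_m\,b(s)$, then $b(s)u\in\cD_X\langle s,t\rangle\cdot tu$.
\end{lem}

\begin{proof}
Applying $t^{-m}$ to the first hypothesis gives $\Phi(s-m)gf^{s-m}\in\cD_X[s]\cdot gf^{s+1}$. Since $\partial_t=-st^{-1}$, we have $u=(-1)^m[s]_m\,gf^{s-m}$, and so $b(s)u\in\cD_X[s]\cdot gf^{s+1}$. On the other hand, the relation $(t-f)\partial_t^jf^s=-j\partial_t^{j-1}f^s$ gives
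$$(t-f)^m\,tu=(-1)^mm!\,gf^{s+1},$$
hence $gf^{s+1}\in\cD_X\langle s,t\rangle\cdot tu$.
\end{proof}

\section{Proof of the main theorem}

We first treat Theorem~\ref{equation}. In order to include its last assertion, we allow the smooth divisors $E_i$ to be disconnected or empty, with $a_i$, $k_i$, $b_i$ the respective orders along every component of $E_i$. The theorem can be checked on a finite open cover of $X$, by taking the largest of the resulting integers $N_0$. We therefore work in the affine setting. We identify $Y\smallsetminus E$ with the affine variety $U$, and use the same symbol for a function on $X$ and for its pull-back to $Y$.

For a coherent sheaf $\cF$ on $Y$, consider the sheaf of left $R$-modules $R\otimes_A\cF$. As a sheaf of groups, it is a direct sum of copies of $\cF$. In particular, it depends exactly on $\cF$ and has no higher cohomology on affine open subsets. Computing with a finite affine cover, we get
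\begin{equation}\label{cohomology}
H^q(Y,R\otimes_A\cF)=R\otimes_AH^q(Y,\cF).
\end{equation}
Since $Y$ is projective over ${\rm Spec}\,A$, Serre's theorem \cite[Theorem~III.5.2]{Hartshorne} says that $H^q(Y,\cF)$ is a finitely generated $A$-module. Hence (\ref{cohomology}) is a finitely generated $R$-module.

For $c=(c_1,\ldots,c_r)\in\Z^r$ and $0\leq p\leq n$, let
$$\cC_c^p=R\otimes_A\Omega_Y^p(\log E)\Big(-\sum_ic_iE_i\Big).$$
We define an $R$-linear map $\nabla\colon\cC_c^p\to\cC_c^{p+1}$ by
\begin{equation}\label{nabla}
\nabla(P\otimes\eta)=P\otimes d\eta+sP\otimes\frac{df}{f}\wedge\eta-\sum_{j=1}^nP\partial_j\otimes dx_j\wedge\eta.
\end{equation}
The right-hand side lies in $\cC_c^{p+1}$, because $d$ preserves the twisted logarithmic forms, and $df/f$ and the $dx_j$ are sections of $\Omega_Y^1(\log E)$. The map is well defined: for $h\in A$, the values given by (\ref{nabla}) on $P\otimes h\eta$ and $Ph\otimes\eta$ differ by
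$$P\otimes dh\wedge\eta-\sum_jP[\partial_j,h]\otimes dx_j\wedge\eta=0.$$
Finally, $\nabla^2=0$, since the forms $df/f$ and $dx_j$ are closed and $s,\partial_1,\ldots,\partial_n$ commute. We thus have complexes $\cC_c^{\bullet}$, which decrease as $c$ increases. Let $e_1,\ldots,e_r$ be the standard basis of $\Z^r$.

\begin{lem}\label{residue}
Multiplication by $a_is+c_i$ is homotopic to zero on $\cC_c^{\bullet}/\cC_{c+e_i}^{\bullet}$.
\end{lem}

\begin{proof}
The quotient is supported on $E_i$. Near a point of $E_i$, choose coordinates $y_1,\ldots,y_n$ such that $E_i$ is defined by $y_1$ and $E$ by a product of coordinates. Let $\iota$ be the contraction with $\theta=y_1\partial_{y_1}$. It is $\cO_Y$-linear and preserves logarithmic forms, so it acts on $\cC_c^{\bullet}$, on $\cC_{c+e_i}^{\bullet}$, and on their quotient. The action on the quotient only depends on the linear form
$$\Omega_Y^1(\log E)\vert_{E_i}\to\cO_{E_i}$$
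induced by $\theta$. This form is the residue along $E_i$, which does not depend on the coordinates. Hence $\iota$ is globally defined on the quotient.

By (\ref{nabla}) and Cartan's formula $d\iota+\iota d={\rm Lie}_{\theta}$, we have
$$(\nabla\iota+\iota\nabla)(P\otimes\eta)=P\otimes{\rm Lie}_{\theta}(\eta)+sP\otimes\frac{\theta(f)}{f}\eta-\sum_jP\partial_j\otimes\theta(x_j)\eta.$$
We compute the three terms modulo $\cC^{\bullet}_{c+e_i}$, using that $\theta(h)\in(y_1)$ for every regular function $h$ on the chart. Taking $h=x_j$, we see that the last term vanishes. Since $f$ is a unit times a monomial in which $y_1$ has exponent $a_i$, the second term is $a_isP\otimes\eta$. For the first term, we may assume that $\eta=h\mu\sigma$, where $h$ is regular, $\mu$ is the Laurent monomial defining $\sum_kc_kE_k$, and $\sigma$ is a wedge product of the basis elements $dy_k/y_k$ or $dy_k$ of $\Omega_Y^1(\log E)$. We have $\theta(\mu)=c_i\mu$ and ${\rm Lie}_{\theta}(\sigma)=0$, so ${\rm Lie}_{\theta}(\eta)=c_i\eta+\theta(h)\mu\sigma$ and the first term is $c_iP\otimes\eta$. Therefore $\nabla\iota+\iota\nabla=a_is+c_i$ on the quotient.
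\end{proof}

We next map the hypercohomology of these complexes to $\widetilde{B}_f$. They all have the same restriction to $U$, and since $U$ is affine,
$$\HH^n(U,\cC_c^{\bullet})={\rm coker}\big(\nabla\colon R\otimes_A\Omega_X^{n-1}(U)\to R\otimes_A\Omega_X^n(U)\big).$$
Consider the $R$-linear map
$$\varepsilon\colon R\otimes_A\Omega_X^n(U)\to\widetilde{B}_f,\quad P\otimes h\,dx\mapsto P\cdot hf^s.$$
It vanishes on the image of $\nabla$. Indeed, if $\eta_j$ is the contraction of $dx$ with $\partial_j$ and $h\in A_f$, then (\ref{action}) gives
$$\varepsilon\nabla(P\otimes h\eta_j)=P\cdot\left(\partial_j(h)f^s+sh\frac{\partial_j(f)}{f}f^s-\partial_j\cdot hf^s\right)=0.$$
We may thus define the $R$-module
$$L_c={\rm Im}\big(\HH^n(Y,\cC_c^{\bullet})\longrightarrow\HH^n(U,\cC_c^{\bullet})\overset{\varepsilon}{\longrightarrow}\widetilde{B}_f\big).$$

\begin{prop}\label{lattices}
Let $a=(a_1,\ldots,a_r)$. The modules $L_c$ have the following properties:
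\begin{enumerate}
\item[i)] $L_c$ is finitely generated over $R$.
\item[ii)] $(a_is+c_i)L_c\subseteq L_{c+e_i}$ for every $i$.
\item[iii)] $L_{c+a}=tL_c$.
\item[iv)] If $c_i=k_i+1+b_i$ for all $i$, then $gf^s\in L_c$.
\end{enumerate}
\end{prop}

\begin{proof}
By the hypercohomology spectral sequence, $\HH^n(Y,\cC_c^{\bullet})$ has a finite filtration whose graded pieces are subquotients of the $R$-modules $H^{n-p}(Y,\cC_c^p)$. These are finitely generated by (\ref{cohomology}). Since $R$ is Noetherian, we get i).

In the exact sequence
$$\HH^n(Y,\cC_{c+e_i}^{\bullet})\to\HH^n(Y,\cC_c^{\bullet})\to\HH^n(Y,\cC_c^{\bullet}/\cC_{c+e_i}^{\bullet}),$$
the last term is killed by $a_is+c_i$, by Lemma~\ref{residue}. The first arrow commutes with the maps to $\widetilde{B}_f$, since the inclusion of complexes is the identity over $U$. This gives ii).

The divisor of $f$ on $Y$ is $\sum_ia_iE_i$, so we have a bijection
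$$\tau\colon\cC_c^{\bullet}\to\cC_{c+a}^{\bullet},\quad P(s)\otimes\eta\mapsto P(s+1)\otimes f\eta.$$
It commutes with $\nabla$, because $d(f\eta)=f\big(d\eta+\frac{df}{f}\wedge\eta\big)$. Over $U$ we have $\varepsilon\circ\tau=t\circ\varepsilon$, and iii) follows.

For $c$ as in iv), the form $\pi^*(g\,dx)$ is a global section of
$$\omega_Y\Big(-\sum_i(k_i+b_i)E_i\Big)=\Omega_Y^n(\log E)\Big(-\sum_ic_iE_i\Big).$$
The global section $1\otimes\pi^*(g\,dx)$ of $\cC_c^n$ is a cocycle, since it has top degree. Its class in $\HH^n(Y,\cC_c^{\bullet})$ maps to $\varepsilon(1\otimes g\,dx)=gf^s$.
\end{proof}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{equation}]
Let $c_i=k_i+1+b_i$. By Proposition~\ref{lattices}i) and Lemma~\ref{exhaust}, we have $L_c\subseteq R\cdot gf^{s-N_0}$ for some $N_0\geq 0$. We go from $c$ to $c+Na$ by raising one coordinate by $1$ at a time, and apply Proposition~\ref{lattices}ii) at each step. The factors that occur are $a_is+c_i+\ell$, for $1\leq i\leq r$ and $0\leq\ell<Na_i$, and their product is $\Phi_N(s)$. Together with parts iv) and iii) of the proposition and (\ref{shift}), this gives
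\[
\Phi_N(s)gf^s\in\Phi_N(s)L_c\subseteq L_{c+Na}=t^NL_c\subseteq R\cdot gf^{s+N-N_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to an arbitrary $X$ and apply Theorem~\ref{equation} with $N=N_0+m+1$. By Lemma~\ref{derivative}, the polynomial $b_u(s)$ exists and divides $\Phi_N(s-m)$. Hence
$$\lambda=m-\frac{k_i+1+b_i+\ell}{a_i}\quad\text{for some $i$ and some $\ell\in\Z_{\geq 0}$}.$$
This implies i), ii), and the first assertion in iii).

Suppose now that $g=1$, that $D$ is reduced, and that $\widetilde{D}$ is smooth. The nonexceptional $E_i$ are the components of $\widetilde{D}$. They are pairwise disjoint and have $(a_i,k_i,b_i)=(1,0,0)$. We may therefore count them once, so that Theorem~\ref{equation} holds with
\begin{equation}\label{reduced}
\Phi_N(s)=(s+1)\cdots(s+N)\,\Psi_N(s),\quad\text{where}\quad\Psi_N(s)=\prod_{E_i\,\text{exc.}}\ \prod_{\ell=0}^{Na_i-1}(a_is+k_i+1+\ell).
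\end{equation}
Taking again $N=N_0+m+1$, we have
$$\Phi_N(s-m)=[s]_m\cdot(s+1)\cdots(s+N-m)\,\Psi_N(s-m).$$
By Lemma~\ref{derivative}, $b_u(s)$ divides $(s+1)\cdots(s+N-m)\Psi_N(s-m)$. This is the second assertion in iii).
\end{proof}

\section{The bound for the minimal exponent}

Suppose that $D$ is nonzero and reduced and that $\widetilde{D}$ is smooth. Setting $s=-1$ in the equation that defines $b_f(s)$ shows that $b_f(-1)/f$ is regular, so $b_f(-1)=0$. We put $\widetilde{b}_f(s)=b_f(s)/(s+1)$. The same standard specialization, at the other negative integers, removes the contribution of $\widetilde{D}$ from (\ref{reduced}).

\begin{proof}[Proof of Corollary~\ref{minexp}]
We use Theorem~\ref{equation} with $g=1$ and $\Phi_N$ as in (\ref{reduced}). Given an integer $j\geq 1$, let $N=N_0+j$. We claim that
\begin{equation}\label{claim}
\widetilde{b}_f(s)\quad\text{divides}\quad\Phi_N(s)/(s+j).
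\end{equation}
For $j=1$, this holds because $b_f(s)$ divides $\Phi_N(s)$. For $j\geq 2$, we show that $b_f(s)$ itself divides $\Phi_N(s)/(s+j)$, which can be checked in the affine setting. Write $\Phi_N(s)f^s=P(s)\cdot f^{s+j}$, with $P\in R$. Setting $s=-j$, we see that the operator $P(-j)$ kills the function $1$. Hence $P=(s+j)Q_0+\sum_{k=1}^nQ_k\partial_k$ for some $Q_0,\ldots,Q_n\in R$. After cancelling $s+j$, we obtain
$$\frac{\Phi_N(s)}{s+j}f^s=\Big(Q_0f+\sum_{k=1}^nQ_k\,\partial_k(f)\Big)\cdot f^{s+j-1}\in R\cdot f^{s+1},$$
which proves the claim.

Let $\lambda$ be a root of $\widetilde{b}_f(s)$. We apply (\ref{claim}) with $j=-\lambda$ if $\lambda$ is a negative integer, and with $j=1$ otherwise. In both cases, $\lambda$ is not a root of $(s+1)\cdots(s+N)/(s+j)$, so it is a root of $\Psi_N(s)$. Therefore $-\lambda\geq\frac{k_i+1}{a_i}$ for some exceptional divisor $E_i$.
\end{proof}

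\end{document}
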